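\documentclass[a4paper,leqno]{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ct}{\widetilde{\mathbb{C}}}
\newcommand{\Rt}{\widetilde{\mathbb{R}}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\Ginf}{\mathcal{G}^\infty}
\newcommand{\eps}{\varepsilon}
\newcommand{\pw}[1]{[(\eps^{#1})_\eps]}
\newcommand{\val}{\mathrm{v}}
\newcommand{\esp}{\mathrm{e}}
\newcommand{\singsupp}{\mathrm{sing\,supp}_{\Ginf}\,}
\renewcommand{\Re}{\operatorname{Re}}
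\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{{\bf Short proofs of the closed graph theorems for $\Ct$-modules and of the
necessary condition for $\Ginf$-hypoellipticity}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Garetto proved that if an operator $P(D)$ with constant Colombeau coefficients is
$\Ginf$-hypoelliptic, then $\val(|\Re\zeta|)\ge 0$ at every generalized zero $\zeta$ of
$P$ with imaginary part of log-type. The two known proofs rest on a closed graph theorem
and on fundamental solutions, respectively. We prove the theorem in a few lines, with no
functional analysis, by differentiating one solution at one point. Independently of this,
we derive the accompanying closed graph and open mapping theorems for webbed, barrelled
and metrizable $\Ct$-modules from a single lemma.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

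Colombeau algebras are topological modules over the ring $\Ct$ of generalized complex
numbers, and a functional analysis for such modules was set up in \cite{Garetto:05}. In
\cite{Garetto:06} Garetto added closed graph and open mapping theorems to this theory and
used them to settle a question on regularity. The result presented there as the main
theorem \cite[Theorem 4.5]{Garetto:06} concerns a $\Ginf$-hypoelliptic operator $P(D)$
with coefficients in $\Ct$. It asserts that if $P(\zeta)=0$ and $\Im\zeta$ grows at most
like $\log(1/\eps)$, then $\Re\zeta$ grows more slowly than every positive power of
$1/\eps$. The proof follows H\"ormander's classical one \cite[Chapter 4]{Hoermander:63}:
the closed graph theorem gives an estimate on the whole kernel of $P(D)$, which is then
tested on exponentials. A second proof, for operators whose weight function is invertible
at some point, was given in \cite{Garetto:07}. It goes through fundamental solutions in
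the dual of a Colombeau algebra and the Fourier--Laplace transform.

Our principal aim is to prove this theorem in full generality straight from the
definitions. The derivatives of $\esp^{ix\zeta}$ at $x=0$ are the monomials
$(i\zeta)^\alpha$. Regularity bounds all of them by the same power of $1/\eps$, and
extracting roots finishes the proof. Since the closed graph and open mapping theorems of
\cite{Garetto:06} have an interest of their own, we give short proofs of these too.

The material is arranged as follows.

Section \ref{sec_webs} treats modules with a web of type $\mC$. We prove one
approximation lemma for $\Ct$-linear relations and deduce from it all the closed graph
and open mapping theorems of De Wilde type in \cite{Garetto:06}. The ingredients are
classical. Successive approximation goes back to Banach and Schauder \cite{Banach:32},
the selection of a branch of a web by category is De Wilde's \cite{DeWilde:78}, and webs
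without convexity were studied by W.~Robertson \cite{Robertson:72}. Passing to relations
in order to prove both kinds of theorem together is also a known device; see
\cite{DeWilde:78, MR:19}. What we contribute in this part is only a shorter route to the
theorems for $\Ct$-modules.

Section \ref{sec_strings} applies the same lemma to barrelled modules, defined by means
of strings as in \cite{Adasch:78, Garetto:06}, and to complete metrizable modules. The
strong and the associated barrelled topologies are no longer needed. The
characterizations of infra-s and s-modules in \cite{Garetto:06} are a separate matter,
which we do not revisit.

Section \ref{sec_hypo} contains the proof of the main theorem, Theorem \ref{theo_main}.
It uses nothing from Sections \ref{sec_webs} and \ref{sec_strings} and may be read first.
Its closest precedents are the examples of H\"ormann and Oberguggenberger
\cite[Section 4]{HO:04} and of \cite[Remark 4.6(ii)]{Garetto:06}, in which an irregular
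exponential solution shows that a particular operator is not hypoelliptic. Our
observation is that this test already proves the general theorem.

Statements of \cite{Garetto:06} are numbered as in the arXiv version and are quoted for
comparison only. Topologies need not be Hausdorff unless we say so.

\section{Closed graph and open mapping theorems for webbed $\Ct$-modules}
\label{sec_webs}

\subsection{Webs and $\Ct$-linear relations}

\subsubsection*{Definitions and first properties}

We use the vocabulary of \cite{Garetto:05}; the ring $\Ct$ and its valuation $\val$ are
recalled in Section \ref{sec_hypo}. A subset $A$ of a $\Ct$-module is \emph{balanced} if
$\lambda A\subseteq A$ whenever $\val(\lambda)\ge0$, and \emph{absolutely convex} if
moreover $A+A\subseteq A$. It \emph{absorbs} $B$ if $B\subseteq\pw{b}A$ for all
sufficiently negative $b$, and it is \emph{absorbent} if it absorbs every point. In a
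topological $\Ct$-module, multiplication by the unit $\pw{b}$ is a homeomorphism and the
neighborhoods of $0$ are absorbent. The closed ones form a base, and so do the balanced
ones. The module is \emph{locally convex} if the absolutely convex ones form a base, and
\emph{Fr\'echet} if it is also metrizable and complete. A set is \emph{bounded} if every
neighborhood of $0$ absorbs it.

\begin{definition}
A \emph{web} on a topological $\Ct$-module $\F$ is a family of sets $C(n_1,\dots,n_k)$,
indexed by the finite sequences of positive integers, such that
\[
\F=\bigcup_{n}C(n),\qquad\qquad C(n_1,\dots,n_k)=\bigcup_{n}C(n_1,\dots,n_k,n).
\]
It is \emph{of type $\mC$} if for every sequence $(n_k)_k$ there are real numbers
$\rho_k$ such that $\sum_k\pw{\lambda_k}y_k$ converges whenever $\lambda_k\ge\rho_k$ and
$y_k\in C(n_1,\dots,n_k)$.
\end{definition}

\begin{definition}
Let $\G$ and $\F$ be topological $\Ct$-modules. A \emph{relation} is a $\Ct$-submodule
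$\Gamma$ of $\G\times\F$. For $B\subseteq\F$ we put
\[
\Gamma^{-1}(B):=\{x\in\G:\ (x,y)\in\Gamma\ \text{for some}\ y\in B\}.
\]
The \emph{domain} of $\Gamma$ is $\Gamma^{-1}(\F)$. We call $\Gamma$ \emph{continuous} if
$\Gamma^{-1}(W)$ is a neighborhood of $0$ in $\G$ for every neighborhood $W$ of $0$ in
$\F$.
\end{definition}

Thus a $\Ct$-linear map $T:\G\to\F$ is continuous precisely when its graph is a
continuous relation. A $\Ct$-linear map $S$ from a submodule $D$ of $\F$ to $\G$ is open
precisely when its \emph{transposed graph} $\{(Sy,y):\,y\in D\}$ is a continuous
relation.

The operation $\Gamma^{-1}$ commutes with unions and with multiplication by units, and
$\Gamma^{-1}(A)\pm\Gamma^{-1}(B)\subseteq\Gamma^{-1}(A\pm B)$. It preserves balanced sets
and absolutely convex sets. If the domain is $\G$, it also preserves absorbent sets.

We shall work under the following closedness hypothesis:
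\begin{itemize}
\item[$(*)$] either $\Gamma$ is closed, or $\Gamma$ is sequentially closed and $\G$ has a
countable base of neighborhoods of $0$.
\end{itemize}

\subsubsection*{Closed graph theorem for relations}

\begin{theorem}
\label{theo_web}
Let $\G$ and $\F$ be topological $\Ct$-modules and let $\F$ have a web of type $\mC$. If
a relation $\Gamma\subseteq\G\times\F$ satisfies $(*)$ and its domain is not meager in
$\G$, then $\Gamma$ is continuous and its domain is $\G$.
\end{theorem}

We first isolate the approximation argument.

\begin{lemma}
\label{lemma_approx}
Let $\G$ and $\F$ be topological $\Ct$-modules and let $\Gamma\subseteq\G\times\F$ be a
relation satisfying $(*)$. Suppose that $B_1,B_2,\dots$ are nonempty subsets of $\F$ such
that
\begin{itemize}
\item[(i)] $\sum_k y_k$ converges whenever $y_k\in B_k$ for all $k$;
\item[(ii)] each $V_k:=\overline{\Gamma^{-1}(B_k)}$ is a neighborhood of $0$ in $\G$.
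\end{itemize}
Then $\Gamma$ is continuous.
\end{lemma}

\begin{proof}
For every neighborhood $W$ of $0$ in $\F$ there is an $m$ such that
\begin{equation}
\label{tails}
B_p+\dots+B_q\subseteq W\qquad\text{for all } q\ge p\ge m.
\end{equation}
Otherwise we could choose $y_k\in B_k$ so that the sums over infinitely many disjoint
intervals of indices lie outside $W$, contradicting (i). Fix a closed $W$, such an $m$,
and $x\in V_m$. By (ii) it suffices to show that $x\in\Gamma^{-1}(W)$.

If $\Gamma$ is closed put $U_k=\G$; if not, let $(U_k)_k$ be a decreasing base of
neighborhoods of $0$ in $\G$. Start with $r_m=x$. Given $r_k\in V_k$, its neighborhood
$r_k-(V_{k+1}\cap U_{k+1})$ meets $\Gamma^{-1}(B_k)$. So there is $(x_k,y_k)\in\Gamma$
with $y_k\in B_k$ and $r_{k+1}:=r_k-x_k\in V_{k+1}\cap U_{k+1}$. Adding these pairs gives
\begin{equation}
\label{partial}
(x-r_k,\,s_k)\in\Gamma,\qquad\text{where } s_k:=y_m+\dots+y_{k-1}.
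\end{equation}
By (i) and \eqref{tails}, $s_k$ converges to some $y\in W$. It remains to see that
$(x,y)\in\Gamma$.

If $(U_k)_k$ is a base, then $r_k\to0$ and sequential closedness applies to
\eqref{partial}. If $\Gamma$ is closed, let $U\times W'$ be a neighborhood of $(0,0)$.
Since $s_k\to y$ and, by \eqref{tails}, every neighborhood of $0$ contains $B_k$ for
large $k$, we can fix $k>m$ with $s_k+B_k\subseteq y+W'$. As $r_k\in V_k$, some element
of $\Gamma$ lies in $(r_k+U)\times B_k$. Its sum with \eqref{partial} is an element of
$\Gamma$ in $(x+U)\times(y+W')$. Hence $(x,y)\in\overline{\Gamma}=\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo_web}]
A countable union of meager sets is meager, so we can choose $n_1,n_2,\dots$ successively
in such a way that no $\Gamma^{-1}(C(n_1,\dots,n_k))$ is meager. With the corresponding
numbers $\rho_k$ put
\[
E_k:=\pw{\rho_k}C(n_1,\dots,n_k),\qquad\qquad B_k:=E_k-E_k.
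\]
Condition (i) of the lemma holds because the difference of two convergent series
converges. The set $\Gamma^{-1}(E_k)$ is not meager, so its closure contains a nonempty
open set $O_k$. Then $\overline{\Gamma^{-1}(B_k)}\supseteq O_k-O_k$, which gives (ii).
Hence $\Gamma$ is continuous. Its domain is therefore an absorbent submodule, that is,
all of $\G$.
\end{proof}

\subsection{Ultrabornological $\Ct$-modules and the theorems for maps}

Let $\G$ be locally convex. A nonempty absolutely convex set $B\subseteq\G$ is a
\emph{Banach disk} if $\G_B:=\bigcup_n\pw{-n}B$ is Hausdorff and complete when the sets
$\pw{n}B$, $n\in\N$, are taken as a base of neighborhoods of $0$. The module $\G$ is
\emph{ultrabornological} if every absolutely convex set that absorbs all bounded Banach
disks is a neighborhood of $0$. We say that $\G$ is an \emph{inductive limit of Fr\'echet
$\Ct$-modules} if it has the finest locally convex topology for which some family of
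$\Ct$-linear maps $\iota_\gamma:\G_\gamma\to\G$, with every $\G_\gamma$ Fr\'echet, is
continuous.

\begin{proposition}
\label{prop_ultra}
Let $\G$ be ultrabornological or an inductive limit of Fr\'echet $\Ct$-modules, and let
$\F$ be locally convex with a web of type $\mC$. Every sequentially closed relation
$\Gamma\subseteq\G\times\F$ with domain $\G$ is continuous.
\end{proposition}

\begin{proof}
Let $W$ be an absolutely convex neighborhood of $0$ in $\F$. Then $V:=\Gamma^{-1}(W)$ is
absolutely convex and absorbent. If $\iota:\mH\to\G$ is a continuous $\Ct$-linear map on
a Fr\'echet module, the relation $\{(h,y):\,(\iota h,y)\in\Gamma\}$ is sequentially
closed and has domain $\mH$. By Baire's theorem and Theorem \ref{theo_web},
$\iota^{-1}(V)$ is a neighborhood of $0$ in $\mH$.

In the ultrabornological case take for $\iota$ the inclusion $\G_B\to\G$, which is
continuous for every bounded Banach disk $B$. We find that $V$ absorbs every such $B$. In
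the other case take $\iota=\iota_\gamma$. We find that all $\iota_\gamma$ are continuous
for the locally convex topology with base $(\pw{n}V)_n$ at $0$, so this topology is
coarser than that of $\G$. Either way $V$ is a neighborhood of $0$ in $\G$.
\end{proof}

Theorem \ref{theo_web} and Proposition \ref{prop_ultra}, applied to graphs and to
transposed graphs, give at once the next two statements.

\begin{corollary}
\label{cor_closed}
Let $\F$ be locally convex with a web of type $\mC$. A $\Ct$-linear map $T:\G\to\F$ is
continuous in each of the following cases:
\begin{itemize}
\item[(i)] its graph is sequentially closed and $\G$ is Fr\'echet, ultrabornological, or
an inductive limit of Fr\'echet $\Ct$-modules;
\item[(ii)] its graph is closed and $\G$ is a Baire topological $\Ct$-module.
\end{itemize}
\end{corollary}

\begin{corollary}
\label{cor_open}
Let $\F$ be locally convex with a web of type $\mC$, let $D$ be a submodule of $\F$, and
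let $S:D\to\G$ be a $\Ct$-linear map whose graph is sequentially closed in $\F\times\G$.
\begin{itemize}
\item[(i)] If $\G$ is Fr\'echet and $S(D)$ is not meager, then $S$ is surjective and
open.
\item[(ii)] If $\G$ is ultrabornological and $S$ is surjective, then $S$ is open.
\end{itemize}
The hypothesis on the graph holds in particular if $D=\F$, $S$ is continuous and $\G$ is
Hausdorff.
\end{corollary}

\begin{remark}
Corollary \ref{cor_closed} contains Theorems 1.4, 1.6 and 1.8, Corollary 1.7 and
Proposition 1.10 of \cite{Garetto:06}, and Corollary \ref{cor_open} contains Theorems
2.1--2.3. For these results the approximation is carried out four times in
\cite{Garetto:06}. The single argument above is also lighter in two respects. Property
\eqref{tails} replaces a second category argument, made there for each neighborhood $W$.
Passing to $E_k-E_k$ removes the auxiliary sequence of centers needed there for webs that
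are not absolutely convex.
\end{remark}

\section{Strings and barrelled topological $\Ct$-modules}
\label{sec_strings}

A \emph{string} is a sequence $(B_k)_{k\ge1}$ of balanced and absorbent sets such that
$B_{k+1}+B_{k+1}\subseteq B_k$ and $B_{k+1}\subseteq[(\eps)_\eps]B_k$. A topological
$\Ct$-module is \emph{barrelled} if every string of closed sets consists of neighborhoods
of $0$. A Baire module, and hence a complete metrizable one, is barrelled. Indeed, it is
covered by the closed sets $\pw{-n}B_{k+1}$, $n\in\N$, so $B_{k+1}$ has an interior
point, and $B_k\supseteq B_{k+1}-B_{k+1}$.

\begin{theorem}
\label{theo_barrelled}
Let $\G$ be a barrelled and $\F$ a complete metrizable topological $\Ct$-module. Every
closed relation $\Gamma\subseteq\G\times\F$ with domain $\G$ is continuous. In
particular, a $\Ct$-linear map $\G\to\F$ with closed graph is continuous, and a
$\Ct$-linear surjection $\F\to\G$ with closed graph is open.
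\end{theorem}

\begin{proof}
By successively shrinking the members of a countable base to balanced neighborhoods, we
obtain a string $(B_k)_k$ which is a base of neighborhoods of $0$ in $\F$. Since
$B_{p+1}+\dots+B_q\subseteq B_p$ and $\F$ is complete, condition (i) of Lemma
\ref{lemma_approx} holds. The sets $\Gamma^{-1}(B_k)$ form a string in $\G$, and by
continuity of the module operations so do their closures. As $\G$ is barrelled, (ii)
holds as well.
\end{proof}

A continuous map into a Hausdorff module has closed graph. Hence Theorem
\ref{theo_barrelled} contains Theorems 2.9, 2.10, 3.16 and 3.26 of \cite{Garetto:06}.

\section{Necessary condition for $\Ginf$-hypoellipticity}
\label{sec_hypo}

\subsubsection*{Preliminaries from Colombeau theory}

Nets are indexed by $\eps\in(0,1]$, and $O$-estimates refer to $\eps\to0$. A net of
numbers is \emph{moderate} if it is $O(\eps^{-N})$ for some $N\in\N$, and
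\emph{negligible} if it is $O(\eps^q)$ for all $q\in\N$. The rings $\Ct$ and $\Rt$
consist of the moderate complex, respectively real, nets modulo the negligible ones. The
valuation of $z=[(z_\eps)_\eps]$ is
\[
\val(z):=\sup\{b\in\R:\ |z_\eps|=O(\eps^b)\}.
\]
A point of $\Rt^n$ is \emph{of log-type} if one of its representatives is
$O(\log(1/\eps))$.

For an open set $\Omega\subseteq\R^n$, the $\Ct$-algebra $\G(\Omega)$ is the analogous
quotient of nets of smooth functions. Here moderateness and negligibility are required of
$\sup_{x\in K}|\partial^\alpha u_\eps(x)|$ for each compact $K\subseteq\Omega$ and each
$\alpha\in\N^n$. An element $u$ belongs to $\Ginf(\Omega)$ if
\begin{equation}
\label{regular}
\forall K\Subset\Omega\ \ \exists N\in\N\ \ \forall\alpha\in\N^n\qquad
\sup_{x\in K}|\partial^\alpha u_\eps(x)|=O(\eps^{-N}).
\end{equation}
Adding a negligible net does not affect \eqref{regular}, so the condition holds for every
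representative once it holds for one. The set $\singsupp u$ consists of the points having
no open neighborhood $V$ with $u|_V\in\Ginf(V)$.

An operator $P(D)=\sum_{|\alpha|\le m}c_\alpha D^\alpha$, where $c_\alpha\in\Ct$ and
$D=-i\partial$, is \emph{$\Ginf$-hypoelliptic} if
\[
\singsupp P(D)u=\singsupp u
\]
for all open $\Omega\subseteq\R^n$ and all $u\in\G(\Omega)$.

\subsubsection*{Main theorem}

\begin{theorem}
\label{theo_main}
Let $P(D)$ be a $\Ginf$-hypoelliptic operator with coefficients in $\Ct$. If
$\zeta\in\Ct^n$ satisfies $P(\zeta)=0$ and $\Im\zeta$ is of log-type, then
\[
\val(|\Re\zeta|)\ge0.
\]
\end{theorem}

\begin{proof}
Choose a representative $(\zeta_\eps)_\eps$ with $|\Im\zeta_\eps|\le C\log(1/\eps)$ for
small $\eps$, and put $u_\eps(x):=\esp^{ix\zeta_\eps}$. For these $\eps$,
\begin{equation}
\label{exponential}
D^\alpha u_\eps=\zeta_\eps^\alpha\,u_\eps,\qquad\qquad |u_\eps(x)|\le\eps^{-C|x|}.
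\end{equation}
Hence $(u_\eps)_\eps$ is moderate, and its class $u\in\G(\R^n)$ satisfies
$P(D)u=P(\zeta)u=0$. By hypoellipticity $u$ is of class $\Ginf$ in a neighborhood of $0$.
Taking $K=\{0\}$ in \eqref{regular}, we obtain one $N$ such that
\[
|\zeta_{j,\eps}|^k=|\partial_j^k u_\eps(0)|=O(\eps^{-N})
\qquad\text{for all } k\ge1 \text{ and } j=1,\dots,n.
\]
Therefore $|\Re\zeta_\eps|\le|\zeta_\eps|=O(\eps^{-N/k})$, and so
$\val(|\Re\zeta|)\ge-N/k$. Now let $k\to\infty$.
\end{proof}

\begin{remark}
\leavevmode
\begin{trivlist}
\item[(i)] Of the hypothesis we have used only that the solutions of $P(D)u=0$ in
$\G(\R^n)$ are regular near the origin. No invertibility is required of the coefficients
or of the weight function. The final extraction of roots is the one which appears in the
characterization of slow scale nets in \cite[Lemma 2.1]{HO:04}.

\item[(ii)] Nothing is lost by looking at the origin alone. If $\Im\zeta$ is of log-type
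and $\val(|\Re\zeta|)\ge0$, then $|\zeta_\eps^\alpha|=O(\eps^{-1})$ for every $\alpha$,
and \eqref{exponential} shows that $u\in\Ginf(\R^n)$. The conclusion of Theorem
\ref{theo_main} is thus equivalent to the regularity of the single solution
$\esp^{ix\zeta}$.

\item[(iii)] This shortcut has no classical counterpart. Every classical exponential is
smooth, so its regularity says nothing about its frequency. One needs an estimate that is
uniform over a family of solutions, and the closed graph theorem supplies it. A
generalized zero, by contrast, is already a family of frequencies, and \eqref{regular} is
already an estimate over that family.
\end{trivlist}
\end{remark}

\end{document}
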